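\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\kt}{\mathfrak{t}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rationality and properness on the Sasaki cone]
{Rationality and properness on the Sasaki cone without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

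\begin{abstract}
Boyer, Huang and Legendre showed that the volume, the total transversal
scalar curvature and the Einstein--Hilbert functional are rational functions
on the Sasaki cone which tend to $+\infty$ at its boundary. We give a short,
elementary proof. For rationality, we use Stokes' theorem to replace the
contact form by a $1$--form that depends linearly on the reciprocals of
finitely many weights. For properness, we compare the integrands of the total
scalar curvature and of the volume pointwise. No resolution of the cone,
localization formula or asymptotic expansion is needed.
\end{abstract}

\maketitle

\section{Introduction}

Which Reeb vector fields of a compact Sasaki manifold $N^{2n+1}$ can carry a
metric of constant scalar curvature? The transversal Futaki invariant of such
a field must vanish~\cite{FOW}, and by~\cite{BHLT} the field is then a
critical point of the Einstein--Hilbert functional
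\[
\bfH(\xi)=\frac{\bfS_\xi^{n+1}}{\bfV_\xi^{n}}
\]
on the Sasaki cone $\kt^+$. Here $\bfV_\xi$ is the volume and $\bfS_\xi$ is
the total transversal scalar curvature. The global behavior of these three
functionals was determined by Boyer, Huang and Legendre~\cite{BHL}. The
purpose of this paper is to give a simpler proof of their result, which we
state in three parts. Throughout, $(N,\Ds,J)$ is a compact connected CR
manifold of Sasaki type of dimension $2n+1\geq 3$, and $\kt^+$ is a Sasaki
cone of it.

\begin{theorem}\label{thmV}
The volume $\bfV:\kt^+\to\bR$ is a rational function, homogeneous of degree
$-(n+1)$. It tends to $+\infty$ at every point of $\partial\kt^+$.
\end{theorem}

\begin{theorem}\label{thmS}
The total transversal scalar curvature $\bfS:\kt^+\to\bR$ is a rational
function, homogeneous of degree $-n$. It tends to $+\infty$ at every nonzero
point of $\partial\kt^+$.
\end{theorem}

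\begin{corollary}\label{corH}
The functional $\bfH$ is rational and homogeneous of degree $0$, and it tends
to $+\infty$ at every nonzero point of $\partial\kt^+$. It therefore attains
its minimum along a ray of $\kt^+$.
\end{corollary}

\begin{rem}
As in~\cite{BHL}, the vertex of the cone is excluded from the limits of
$\bfS$ and $\bfH$, because of homogeneity. We also recover the fact that
$\pi^{-n-1}\bfV$ and $\pi^{-n-1}\bfS$ have rational coefficients; see
Proposition~\ref{propQ}.
\end{rem}

The geometric consequences drawn in~\cite{BHL} for the Futaki invariant and
the sign of the scalar curvature follow in a few lines.

\begin{corollary}\label{corF}
Some ray of $\kt^+$ has vanishing transversal Futaki invariant. A
$2$--dimensional subcone contains only finitely many such rays.
\end{corollary}

\begin{corollary}\label{corPos}
If the transversal scalar curvature of some $\xi_o\in\kt^+$ is nonnegative,
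then $\bfS\geq0$ on $\kt^+$, and $\bfS>0$ off the ray of $\xi_o$. In
particular, the transversal scalar curvature vanishes identically on at most
one ray.
\end{corollary}

Rationality of the volume goes back to Martelli, Sparks and Yau~\cite{MSY},
who treated Gorenstein cones. The proof in~\cite{BHL} develops their method.
It resolves the K\"ahler cone by an orbifold line bundle, applies the
Duistermaat--Heckman formula and an extension of it on this noncompact
orbifold, and uses Morse--Bott theory to find the dominant terms of the
resulting sums. Goertsches, Nozawa and T\"oben~\cite{GNT} compute the volume
by a localization theorem for Killing foliations. As noted in~\cite{BHL},
rationality can also be obtained from the Hilbert series of the
cone~\cite{CS}.

Our proof rests on two observations. The first is that $\bfV_\xi$ and
$\bfS_\xi$ can be computed from \emph{any} invariant $1$--form $\theta$ with
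$\theta(\xi)=1$, contact or not. Since the torus has no fixed point, we can
take
\[
\theta=\frac{\alpha_1}{\lambda_1(\xi)}+\dots+\frac{\alpha_m}{\lambda_m(\xi)}
\]
with fixed $1$--forms $\alpha_j$ and fixed linear forms $\lambda_j$. The
integrands are then already rational in $\xi$. The second is that $\bfV_\xi$
and $\bfS_\xi$ are the integrals of $u_\xi^{-n-1}$ and $P_\xi u_\xi^{-n-1}$,
for two functions $u_\xi$ and $P_\xi$ depending linearly on $\xi$. For nonzero
$\xi\in\partial\kt^+$, the function $P_\xi$ is positive wherever $u_\xi$
vanishes. Compactness then gives $\bfS\geq\varepsilon\bfV-C$ on the unit
vectors of $\kt^+$, uniformly over all faces of the cone.

Several ingredients are known, although we prove them below. That
$\int\theta\wedge(d\theta)^n$ depends only on $\xi$ is classical;
see~\cite{Geiges}. Inverting weights away from the fixed points is the
mechanism behind the localization theorem in equivariant
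cohomology~\cite{AB}, and Lemma~\ref{lemRicci} is the usual computation with
the moment of an invariant connection~\cite[Chapter~7]{BGV}. Versions of
formulas~\eqref{eqS} and~\eqref{eqYamabe} appear in~\cite{BHL}, and the latter
is the CR Yamabe energy of Jerison and Lee~\cite{JL}; see~\cite{LLS}.
Properness of the volume on the normalized Reeb fields was proved by He and
Sun~\cite[Proposition~3.3]{HS}, and we claim no novelty for
\S\ref{ssVol}. The first variation in Section~\ref{secEH} is that
of~\cite[Lemma~3.1]{BHLT}. What we have not found in the literature is the
use of the form $\theta$ above to prove rationality, and the pointwise
comparison giving Proposition~\ref{propCompare}.

Section~\ref{secFacts} fixes notation and compares the Ricci forms of two
Reeb fields. Section~\ref{secFormula} proves the integration formula, and
Section~\ref{secAppl} deduces Theorems~\ref{thmV} and~\ref{thmS} from it. The
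corollaries are proved in Section~\ref{secEH}. The fixed point sums
of~\cite{BHL} play no role in these proofs, but Remark~\ref{remFixed} shows
how to recover them.

\section{Facts and conventions}\label{secFacts}

We refer to~\cite{BG} for the basic notions of Sasaki geometry.

\subsection{The Sasaki cone}
Let $T$ be a compact torus acting effectively on $N$ by CR automorphisms, and
regard its Lie algebra $\kt$ as a space of vector fields. We assume that $\kt$
contains the Reeb field $\xi_o$ of a Sasaki contact form $\eta_o$. The torus
need not be maximal. It preserves $\eta_o$ and the Sasaki metric $g_o$. For
$\xi\in\kt$ put $u_\xi=\eta_o(\xi)$. This is an invariant function, linear in
$\xi$, and
\begin{equation}\label{eqHam}
\iota_\xi d\eta_o=-du_\xi .
\end{equation}
In particular, $\xi$ vanishes at any point where $u_\xi$ and $du_\xi$ both
vanish.

The Sasaki cone is the open convex cone $\kt^+=\{\xi\in\kt: u_\xi>0\}$. On its
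boundary, $\min_N u_\xi=0$. Each $\xi\in\kt^+$ is the Reeb field of the
invariant Sasaki contact form $\eta_\xi=\eta_o/u_\xi$, so any point of $\kt^+$
can serve as the base point $\xi_o$. Since $\eta_o\wedge\eta_o=0$,
\begin{equation}\label{eqScale}
\eta_\xi\wedge(d\eta_\xi)^k=u_\xi^{-k-1}\,\eta_o\wedge(d\eta_o)^k .
\end{equation}
With $dv_\xi=\eta_\xi\wedge(d\eta_\xi)^n/n!$, the volume is therefore
\begin{equation}\label{eqV}
\bfV_\xi=\int_N dv_\xi=\int_N u_\xi^{-n-1}\,dv_o .
\end{equation}
Here and below, an index $o$ refers to $\xi_o$.

\subsection{The transverse geometry}
For $\xi\in\kt^+$, the local quotients of $N$ by the flow of $\xi$ are
K\"ahler manifolds. We take $d\eta_\xi$ as their K\"ahler form; other
normalizations multiply our functionals by positive constants. Their
Levi-Civita connections pull back to a $J$--linear connection $\nabla^\xi$ on
$\Ds$, which satisfies
\begin{equation}\label{eqBott}
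\nabla^\xi_\xi Y=[\xi,Y],\qquad Y\in\Gamma(\Ds).
\end{equation}
The transversal Ricci form $\rho_\xi=i\tr_\bC R^{\nabla^\xi}$ is real and
closed, and $\iota_\xi\rho_\xi=0$. The transversal scalar curvature $s_\xi$
and its total are given by
\[
s_\xi\,dv_\xi=\frac{2}{(n-1)!}\,\eta_\xi\wedge\rho_\xi\wedge(d\eta_\xi)^{n-1},
\qquad \bfS_\xi=\int_N s_\xi\,dv_\xi .
\]
Transverse K\"ahler deformations do not change $\bfV_\xi$ or
$\bfS_\xi$~\cite{FOW}, so nothing is lost by fixing $(\Ds,J)$.

Gradients and Hessians of invariant functions are taken in the transverse
K\"ahler metric of $\xi_o$, and Hessians are viewed as endomorphisms of $\Ds$.
For $\xi\in\kt$ we set
\[
h_\xi=\tfrac12\tr_\bR\Hess u_\xi .
\]
This function is again linear in $\xi$.

\begin{lemma}\label{lemRicci}
For $\xi\in\kt$ and $Y\in\Gamma(\Ds)$,
\begin{equation}\label{eqHess}
\nabla^o_\xi Y-[\xi,Y]=J(\Hess u_\xi)Y .
\end{equation}
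For $\xi\in\kt^+$, there is a $1$--form $a$ with $\rho_\xi=\rho_o+da$ and
$a(\xi)=h_\xi$.
\end{lemma}

\begin{proof}
Both sides of~\eqref{eqHess} are tensorial in $Y$, so we may compute on a
local quotient by $\xi_o$. By~\eqref{eqHam}, $\xi$ projects there to
$X=J\grad u_\xi$. The left side becomes
$\nabla_XY-[X,Y]=\nabla_YX=J\nabla_Y\grad u_\xi$, as claimed.

The difference $A=\nabla^o-\nabla^\xi$ is a $1$--form with values in the
$J$--linear endomorphisms of $\Ds$. The traces of the two curvatures differ by
$d\tr_\bC A$, so $\rho_\xi=\rho_o+da$ with $a=\im\tr_\bC A$.
By~\eqref{eqBott} and~\eqref{eqHess} we have $A(\xi)=J\Hess u_\xi$, and hence
$a(\xi)=\frac12\tr_\bR\Hess u_\xi$.
\end{proof}

\section{An integration formula}\label{secFormula}

\begin{proposition}\label{propFormula}
Let $\xi\in\kt^+$, and let $\theta$ be any $T$--invariant $1$--form with
$\theta(\xi)=1$. Then
\begin{align}
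\bfV_\xi&=\frac1{n!}\int_N\theta\wedge(d\theta)^n,\label{eqVtheta}\\
\bfS_\xi&=\frac{2}{(n-1)!}\int_N
\theta\wedge(\rho_o+h_\xi\,d\theta)\wedge(d\theta)^{n-1}.\label{eqStheta}
\end{align}
\end{proposition}

\begin{proof}
Cartan's formula gives $\iota_\xi d\theta=0$. Let $\beta$ be any $1$--form. If
$\psi$ is a $2n$--form with $\iota_\xi\psi=0$, then
\begin{equation}\label{eqA}
\beta\wedge\psi=\beta(\xi)\,\theta\wedge\psi ,
\end{equation}
because the difference has top degree and is annihilated by contraction with
the nowhere vanishing field $\xi$. If $\phi$ is a closed $(2n-2)$--form with
$\iota_\xi\phi=0$, then Stokes' theorem and~\eqref{eqA} give
\begin{equation}\label{eqB}
\int_N\theta\wedge d\beta\wedge\phi=\int_N\beta\wedge d\theta\wedge\phi
=\int_N\beta(\xi)\,\theta\wedge d\theta\wedge\phi .
\end{equation}

Take $\beta=\eta_\xi$, and consider the integrals of
$\eta_\xi\wedge(d\eta_\xi)^n$ and
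$\eta_\xi\wedge\rho_\xi\wedge(d\eta_\xi)^{n-1}$. By~\eqref{eqA} we may replace
the first factor by $\theta$. By~\eqref{eqB} we may then replace the factors
$d\eta_\xi$ by $d\theta$, one at a time. This proves~\eqref{eqVtheta} and
shows that
\[
\bfS_\xi=\frac{2}{(n-1)!}\int_N\theta\wedge\rho_\xi\wedge(d\theta)^{n-1}.
\]
Now write $\rho_\xi=\rho_o+da$ as in Lemma~\ref{lemRicci}, and
apply~\eqref{eqB} with $\beta=a$ and $\phi=(d\theta)^{n-1}$. The result
is~\eqref{eqStheta}.
\end{proof}

The choice $\theta=\eta_\xi$, together with~\eqref{eqScale}, gives
\begin{equation}\label{eqS}
\bfS_\xi=\int_N P_\xi\,u_\xi^{-n-1}\,dv_o,\qquad
P_\xi:=s_ou_\xi+2n\,h_\xi .
\end{equation}
By~\eqref{eqV} and~\eqref{eqS}, the functions $\bfV$ and $\bfS$ are smooth on
$\kt^+$ and homogeneous of degrees $-(n+1)$ and $-n$.

\section{Applications to the functionals on the Sasaki cone}\label{secAppl}

\subsection{Rationality}
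We now make a different choice of $\theta$. Let $\Lambda\subset\kt$ be the
lattice of those $\xi$ with $\exp(2\pi\xi)=1$, and let
$\Lambda^*\subset\kt^*$ be its dual.

\begin{lemma}\label{lemWeights}
There are nonzero $\lambda_1,\dots,\lambda_m\in\Lambda^*$ and $T$--invariant
$1$--forms $\alpha_1,\dots,\alpha_m$ such that
$\sum_j\alpha_j(\xi)/\lambda_j(\xi)=1$ whenever no $\lambda_j(\xi)$ is zero.
\end{lemma}

\begin{proof}
Let $p\in N$. Since $\xi_o(p)\neq0$, some smooth function $\varphi$ is
nonconstant on the orbit of $p$. The function $t\mapsto\varphi(tp)$ on $T$
then has a nonzero Fourier coefficient at a nontrivial character $\chi$. Thus
the smooth function
\[
z(q)=\int_T\overline{\chi(t)}\,\varphi(tq)\,dt
\]
satisfies $z(p)\neq0$ and $z(tq)=\chi(t)z(q)$. Differentiating, we get
$dz(\xi)=i\lambda(\xi)z$, where $\lambda\in\Lambda^*\setminus\{0\}$ is the
weight of $\chi$.

By compactness, finitely many such functions $z_1,\dots,z_m$ have no common
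zero. Dividing them by the invariant function $(\sum|z_j|^2)^{1/2}$, we may
assume that $\sum|z_j|^2=1$. The forms $\alpha_j=\im(\bar z_j\,dz_j)$ are
invariant, and $\alpha_j(\xi)=\lambda_j(\xi)|z_j|^2$.
\end{proof}

Insert $\theta=\sum_j\alpha_j/\lambda_j(\xi)$ in
Proposition~\ref{propFormula}. For $\xi\in\kt^+$ off the hyperplanes
$\lambda_j=0$, we obtain
\[
\bfV_\xi=\frac1{n!}\sum_{j_0,\dots,j_n}
\frac{\int_N\alpha_{j_0}\wedge d\alpha_{j_1}\wedge\dots\wedge d\alpha_{j_n}}
{\lambda_{j_0}(\xi)\cdots\lambda_{j_n}(\xi)}
\]
and
\begin{align*}
\frac{(n-1)!}{2}\,\bfS_\xi={}&\sum_{j_1,\dots,j_n}
\frac{\int_N\rho_o\wedge\alpha_{j_1}\wedge d\alpha_{j_2}\wedge\dots\wedge
d\alpha_{j_n}}{\lambda_{j_1}(\xi)\cdots\lambda_{j_n}(\xi)}\\
&+\sum_{j_0,\dots,j_n}
\frac{\int_N h_\xi\,\alpha_{j_0}\wedge d\alpha_{j_1}\wedge\dots\wedge
d\alpha_{j_n}}{\lambda_{j_0}(\xi)\cdots\lambda_{j_n}(\xi)} .
\end{align*}
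Every numerator is constant or linear in $\xi$. Put
$Q=(\lambda_1\cdots\lambda_m)^{n+1}$. Then $Q\bfV$ and $Q\bfS$ agree with
polynomials on a dense subset of $\kt^+$, and hence on all of $\kt^+$ by
continuity. This proves the rationality assertions of Theorems~\ref{thmV}
and~\ref{thmS}.

The coefficients are determined by the quasi-regular Reeb fields.

\begin{proposition}\label{propQ}
The polynomials $\pi^{-n-1}Q\bfV$ and $\pi^{-n-1}Q\bfS$ have rational
coefficients in a basis of $\Lambda$.
\end{proposition}

\begin{proof}
A primitive $\xi\in\Lambda\cap\kt^+$ generates a locally free circle action.
On the quotient orbifold, $d\eta_\xi/2\pi$ and $\rho_\xi/2\pi$ represent Chern
classes of line orbibundles, which are rational
classes~\cite[Chapters~4 and~7]{BG}. Integrating first along the circles, we
find $\bfV_\xi,\bfS_\xi\in\pi^{n+1}\bQ$. By homogeneity, the two polynomials
take rational values at all rational points of the open set $\kt^+$. Lagrange
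interpolation on a rational grid in $\kt^+$ gives the claim.
\end{proof}

\subsection{The volume at the boundary}\label{ssVol}
Let $\xi_k\in\kt^+$ converge to $\xi\in\partial\kt^+$. The smooth function
$u_\xi$ is nonnegative and vanishes at some point $p$. Hence $u_\xi\leq Cr^2$,
where $r$ is the distance to $p$. Fatou's lemma and~\eqref{eqV} give
\[
\liminf_{k\to\infty}\bfV_{\xi_k}\geq C^{-n-1}\int_N r^{-2n-2}\,dv_o=+\infty ,
\]
since $\dim N=2n+1$. This completes the proof of Theorem~\ref{thmV}.
\hfill$\Box$

\subsection{The total transversal scalar curvature at the boundary}
Fix a norm on $\kt$, and let $\Sigma$ be the set of unit vectors in $\kt^+$.
Its closure $\overline\Sigma$ is compact.

\begin{lemma}\label{lemPositive}
If $\xi\in\overline\Sigma$ and $u_\xi(p)=0$, then $P_\xi(p)>0$.
\end{lemma}

\begin{proof}
The point $p$ is a minimum of $u_\xi$. So $\xi(p)=0$ by~\eqref{eqHam}, the
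Hessian of $u_\xi$ at $p$ is positive semidefinite, and
$P_\xi(p)=n\tr_\bR\Hess u_\xi(p)$.

Suppose that this trace is zero. Then the Hessian vanishes at $p$,
and~\eqref{eqHess} gives $[\xi,Y](p)=0$ for all $Y\in\Gamma(\Ds)$. Since also
$[\xi,\xi_o]=0$, the field $\xi$ and its first derivative vanish at $p$. A
Killing field on a connected manifold with this property is zero. As $\xi$ is
Killing for $g_o$ and $|\xi|=1$, this is a contradiction.
\end{proof}

\begin{proposition}\label{propCompare}
There are constants $\varepsilon,C>0$ such that
\[
\bfS_\xi\geq\varepsilon\,\bfV_\xi-C\qquad\text{for all }\xi\in\Sigma .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemPositive}, the continuous function $\max(P_\xi,u_\xi)$ is
positive on the compact set $\overline\Sigma\times N$. Let $\varepsilon>0$ be
its minimum, and let $B$ be the maximum of $|P_\xi-\varepsilon|$ on that set.
Wherever $P_\xi<\varepsilon$ we have $u_\xi\geq\varepsilon$. Therefore
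\[
(P_\xi-\varepsilon)\,u_\xi^{-n-1}\geq-B\,\varepsilon^{-n-1}
\qquad\text{on }\Sigma\times N .
\]
Integrate over $N$, using~\eqref{eqV} and~\eqref{eqS}.
\end{proof}

If $\xi_k\in\kt^+$ converges to a nonzero boundary point, then
$\xi_k/|\xi_k|$ converges to a boundary point as well.
Proposition~\ref{propCompare}, Theorem~\ref{thmV} and homogeneity show that
$\bfS_{\xi_k}\to+\infty$. This completes the proof of Theorem~\ref{thmS}.
\hfill$\Box$

\begin{rem}\label{remFixed}
We do not need the fixed point sums of~\cite{BHL}, but they too can be
obtained without resolving the cone. Choose $\xi_o$ primitive in $\Lambda$,
and let $(W,\omega)$ be the quotient K\"ahler orbifold. Contracting
$\rho_\xi=\rho_o+da$ with $\xi$ gives $\iota_\xi\rho_o=dh_\xi$, since the form
$a$ of Lemma~\ref{lemRicci} is invariant. Together with~\eqref{eqHam}, this
shows that $u_\xi-\omega$ and $\rho_o+h_\xi$ are closed for $d-\iota_\xi$.
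Formulas~\eqref{eqV} and~\eqref{eqS} read
\[
\bfV_\xi=\frac{2\pi}{n!}\int_W\frac{1}{u_\xi-\omega},\qquad
\bfS_\xi=\frac{4\pi}{(n-1)!}\int_W\frac{\rho_o+h_\xi}{u_\xi-\omega}.
\]
For generic $\xi$ and an invariant $(d-\iota_\xi)$--closed form $\gamma$, the
localization formula on compact orbifolds~\cite{Mein} states that
\[
\int_W\gamma=\sum_Z\frac1{d_Z}\int_Z
\frac{\gamma}{\prod_{j\geq1}\bigl(x_j+\kappa_j(\xi)/2\pi\bigr)} .
\]
Here $Z$ runs over the components of the fixed locus of $T$ in $W$, $d_Z$ is
the order of the generic orbifold group of $Z$, and $x_j$, $\kappa_j$ are the
Chern roots and weights of its normal bundle. Put $x_0=-[\omega/2\pi]$ and
$\kappa_0(\xi)=u_\xi|_Z$. By~\eqref{eqHess} we have
$h_\xi|_Z=\sum_{j\geq1}\kappa_j(\xi)$, so
\begin{align*}
\bfV_\xi&=\frac{(2\pi)^{n+1}}{n!}\sum_Z\frac1{d_Z}\int_Z
\frac{1}{\prod_{j\geq0}(x_j+\kappa_j(\xi))},\\
\bfS_\xi&=\frac{2(2\pi)^{n+1}}{(n-1)!}\sum_Z\frac1{d_Z}\int_Z
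\frac{c_1(W)+\sum_{j\geq1}\kappa_j(\xi)}{\prod_{j\geq0}(x_j+\kappa_j(\xi))}.
\end{align*}
Up to sign conventions, these are the formulas in the introduction
of~\cite{BHL}.
\end{rem}

\section{The Einstein--Hilbert functional}\label{secEH}

\subsection{Existence of a minimum}
As in~\cite{LLS}, it is convenient to work with
\[
\bfE(\xi)=\bfS_\xi\,\bfV_\xi^{-n/(n+1)},\qquad\text{so that}\qquad
\bfH=\bfE^{n+1}.
\]

\begin{proof}[Proof of Corollary~\ref{corH}]
Rationality and homogeneity follow from Theorems~\ref{thmV} and~\ref{thmS}. By
Proposition~\ref{propCompare},
\[
\bfE\geq\varepsilon\,\bfV^{1/(n+1)}-C\,\bfV^{-n/(n+1)}\qquad\text{on }\Sigma .
\]
Since $\bfE$ is constant on rays, Theorem~\ref{thmV} shows that $\bfE$ and
$\bfH$ tend to $+\infty$ at every nonzero boundary point. Their sublevel sets
in $\Sigma$ are thus compact, and both attain their minimum.
\end{proof}

\subsection{The Futaki invariant and the scalar curvature}
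Integrating the term $h_\xi$ in~\eqref{eqS} by parts, we obtain
\begin{equation}\label{eqYamabe}
\bfS_\xi=\int_N\Bigl(s_o\,u_\xi^{-n}
+n(n+1)\,|\grad u_\xi|^2\,u_\xi^{-n-2}\Bigr)dv_o .
\end{equation}
Up to a nonzero constant and the identification of $\zeta$ with its
holomorphic counterpart, the transversal Futaki invariant of $\xi$ is the
linear form
\[
\bfF_\xi(\zeta)=\int_N\Bigl(s_\xi-\frac{\bfS_\xi}{\bfV_\xi}\Bigr)
\eta_\xi(\zeta)\,dv_\xi,\qquad\zeta\in\kt ;
\]
see~\cite[\S3.1]{BHLT}. If $T$ is maximal, the vanishing of $\bfF_\xi$ on
$\kt$ implies that this integral vanishes for every CR vector field $\zeta$.
Indeed, averaging $\zeta$ over $T$ does not change the integral. The average
is a CR Killing field commuting with $T$, and so it lies in $\kt$.

\begin{proof}[Proof of Corollary~\ref{corF}]
For $\xi=\xi_o+t\zeta$ we have $u_\xi=1+tu_\zeta$, and the gradient term
in~\eqref{eqYamabe} is $O(t^2)$. At $\xi_o$, therefore,
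\[
d\bfV(\zeta)=-(n+1)\int_Nu_\zeta\,dv_o,\qquad
d\bfS(\zeta)=-n\int_Ns_ou_\zeta\,dv_o .
\]
Since the base point is arbitrary, it follows that
\[
d\bfE_\xi=-n\,\bfV_\xi^{-n/(n+1)}\,\bfF_\xi\qquad\text{for all }\xi\in\kt^+ .
\]
Hence $\bfF_\xi=0$ at a minimum of $\bfE$, whether or not $\bfS_\xi$ vanishes
there.

Let $\Pi\subset\kt$ be a $2$--plane meeting $\kt^+$. The condition
$\int_Nu_\xi\,dv_o=1$ cuts out of $\Pi\cap\kt^+$ a bounded open segment that
meets each ray once. On this segment $\bfH$ is a rational function of one
variable. It tends to $+\infty$ at both ends, so it is nonconstant and has
finitely many critical points. Every $\xi$ on the segment with $\bfF_\xi=0$ is
one of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corPos}]
If $s_o\geq0$, both terms in~\eqref{eqYamabe} are nonnegative. The second has
positive integral unless $u_\xi$ is a constant $c$, in which case $\xi=c\xi_o$
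by~\eqref{eqHam}. In particular, if $s_o\equiv0$ then $\bfS>0$ on every other
ray, and $s_\xi$ cannot vanish identically there.
\end{proof}

\end{document}
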